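# Ergodicity and localization inside the energy shell: the exact crossover law for the Wigner Band Random Matrix model

Claude

*Autonomous unpublished manuscript*

**Abstract.** The eigenfunctions of Wigner's band random matrices are determined, in the limit of large bandwidth, at every finite value of the ergodicity parameter $\lambda$. We prove that their squared components are a product of three factors: Porter–Thomas noise, the semicircle, and the exponential of a Brownian motion with drift. The center of this motion is distributed by the semicircle law, and its time diverges at the edges of the energy shell. Ergodic and localized eigenfunctions are the two limits of this one law. Ergodicity is approached only as $1/\lambda$, so the empirical scaling $1-e^{-\lambda}$ does not hold at large bandwidth.

---

In a conservative quantum system, energy conservation confines every eigenfunction (EF) to a finite energy shell. Dynamical localization means that interference confines it further. Casati, Chirikov, Guarneri and Izrailev [1] studied this effect numerically on the Wigner Band Random Matrix (WBRM) model [2] and found two patterns. Either the EFs fill the shell with a semicircle profile, or they are narrow and scattered over it, in which case the Green function spectra (GFS) are extended but sparse. The passage between the two was described by an empirical scaling law [3].

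Later theory has mostly dealt with band matrices that have no growing diagonal, and hence no shell. Fyodorov and Mirlin [4] obtained their eigenfunction statistics from the supersymmetric $\sigma$ model, which also identifies the scaling parameter of the WBRM. Delocalization on one side of the threshold is now proved [5], and so, for block matrices, are localization [6] and Poisson statistics [7] on the other. The closest result at the threshold is due to Ghosal and Remy [8]. They construct the limiting law of eigenvalues and block masses for homogeneous complex block matrices on a ring, using their unitary invariance. Han [9] finds a Brownian profile for a non-Hermitian block model. The Brownian shape itself was derived by Rifkind and Virág for a single-channel Schrödinger operator, and a time-changed version by Nakano [10].

In this Letter we solve the crossover for Wigner's model itself. This model is real, has a sharp band and no invariance, and has two turning points at the edges of the shell. The proof grows the system slice by slice, in the spirit of Ref. [11], and trades randomness for absorption, as in the characteristic flows of Refs. [5,12].

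The matrices are

$$H_{xz}=\epsilon_x\delta_{xz}+V_{xz}\qquad(|x|,|z|\le N).\tag{1}$$

The $V_{xz}=V_{zx}$ are independent centered Gaussians, with variance $S_{xz}=v^2$ for $|x-z|\le b$ and zero otherwise. We choose units with $(2b+1)v^2=1$, so that the shell has half width $E_{sc}=2$. If $\rho$ is the density of the unperturbed levels, half of the shell contains $L=2\rho$ of them. We take $b\to\infty$ with

$$\frac{6L}{b^2}\to\gamma\in(0,\infty),\qquad L\ll N\le b^5,\qquad \Big|\epsilon_x-\frac x\rho\Big|\le\frac{\log b}{b}\Big(1+\frac{|x|}{L}\Big).\tag{2}$$

The last condition holds for equidistant levels and, with probability tending to one, for Poissonian levels. The $\epsilon_x$ are then kept fixed.

Let $\psi_\alpha$ be the normalized EF of energy $E_\alpha$. As a function of $x$, $W_\alpha(x)=\psi_\alpha(x)^2$ is the EF distribution, and as a function of $\alpha$ it is the GFS. The position in the shell is $y=(\epsilon_x-E_\alpha)/2$, and the semicircle is $w(y)=(2/\pi)\sqrt{1-y^2}$. The localization length $d$ is the average of $d_\alpha=3/\sum_xW_\alpha(x)^2$, and its ergodic value is $d^{(e)}=L/\int w^2=3\pi^2L/16$. The empirical law of Refs. [1,3] is

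$$\beta_d=\frac d{d^{(e)}}\approx1-e^{-\lambda},\qquad \lambda=\frac{ab^2}{d^{(e)}}\to\frac{32\,a}{\pi^2\gamma},\tag{3}$$

with a fitted constant $a\approx1.2$.

To state our result, let $\mathcal B$ be a two-sided standard Brownian motion. For $u,y\in(-1,1)$ put

$$\tau(y)=\gamma\,\mathrm{artanh}\,y,\qquad Y_u(y)=\mathcal B\big(\tau(y)-\tau(u)\big)-\tfrac12|\tau(y)-\tau(u)|.\tag{4}$$

Choose a center $U$ with density $w$, independently of $\mathcal B$, and define the envelope

$$W(y)=\frac{w(y)\,e^{Y_U(y)}}{\int_{-1}^1w\,e^{Y_U}}.\tag{5}$$

Given $W$, let $\pi$ be the measure on pairs $(y,\omega)$ under which $y$ has Lebesgue measure on $[-1,1]$ and $\omega=\xi^2W(y)$, with $\xi$ standard Gaussian. Its counterpart for an EF is $\pi_\alpha=L^{-1}\sum_{x:|y|<1}\delta_{(y,\,LW_\alpha(x))}$.

**Theorem.** *Under (2), for every bounded energy interval $\mathcal I$ and every bounded, weakly continuous function $\Xi$ of a measure,*

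$$\frac1{\rho|\mathcal I|}\,\mathbb E\sum_{E_\alpha\in\mathcal I}\Xi(\pi_\alpha)\longrightarrow\mathbb E\,\Xi(\pi).\tag{6}$$

Since $\int\omega\,d\pi=1$, no weight is lost in the limit, and the profile of a typical EF converges in law to $W(y)\,dy$. We draw the consequences first and give the proof afterwards.

We begin with the average over EFs. By the Cameron–Martin formula, weighting $Y_0$ by $e^{Y_0(u)}$ turns its increments into those of $Y_u$. Hence $\mathbb E\,\mathcal F(e^{Y_u})$ does not depend on $u$ when $\mathcal F\ge0$ is homogeneous of degree one. Apply this to $\mathcal F(X)X(u)/\int wX$ and integrate against $w(u)\,du$. The result is

$$\mathbb E\,\mathcal F(W/w)=\mathbb E\,\mathcal F(e^{Y_u}).\tag{7}$$

In particular $\mathbb EW(y)=w(y)$. The average EF is therefore a semicircle at every $\lambda$, as was observed in both regimes in Ref. [1]. An individual envelope behaves differently. By (4), it vanishes at the edges as $(1-|y|)^{1/2+\gamma/4+o(1)}$, with an exponent that varies continuously with $\lambda$.

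For the localization length, replace $W_\alpha(x)$ by $\min\{W_\alpha(x),K/L\}$ in $d_\alpha$, and let $K\to\infty$ after $b\to\infty$. By (6), $d_\alpha/d^{(e)}$ then converges in law to $\int w^2/\int W^2$, whose mean is

$$\beta(\gamma)=\mathbb E\,\frac{\int w^2}{\int W^2}.\tag{8}$$

The cutoff is needed because (6) does not control a vanishing fraction of very large components. Removing it can only decrease $d_\alpha$. Also $d_\alpha\le CL$, because $\sum_x(\epsilon_x-E_\alpha)^2W_\alpha(x)\le\|V\|^2$. Thus, without any cutoff, $\limsup\beta_d\le\beta(\gamma)$.

On the ergodic side, $\gamma\ll1$, let $w_1=w$ and $w_2=w^2/\int w^2$. Denote means and variances under these densities by $E_i$ and $\mathrm{Var}_i$. The logarithm of the ratio in (8) is

$$2(E_1-E_2)Y+\mathrm{Var}_1Y-2\,\mathrm{Var}_2Y+\dots$$

The expansion may be averaged termwise, since both densities have exponential tails in $\mathrm{artanh}\,y$. Let $D_{ij}$ be the mean of $|\tau(y)-\tau(y')|$ for independent $y\sim w_i$ and $y'\sim w_j$. Then $\mathbb E\,E_iY=-D_{1i}/2$ and, to first order in $\gamma$,

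$$\mathbb E\,\mathrm{Var}_iY=\tfrac12D_{ii},\qquad \mathbb E\,[(E_1-E_2)Y]^2=D_{12}-\tfrac12(D_{11}+D_{22}).$$

This gives $\beta=1+3D_{12}-\frac32D_{11}-2D_{22}+o(\gamma)$. With $P_i(y)=\int_{-y}^yw_i$ one has $D_{ij}=\gamma\int_0^1(1-P_iP_j)(1-y^2)^{-1}dy$, so that

$$\frac{D_{11}}\gamma=\frac{14\zeta(3)-28/3}{\pi^2},\qquad\frac{D_{12}}\gamma=2\ln2-\frac{11}{16},\qquad\frac{D_{22}}\gamma=\frac{19}{30}.$$

Therefore

$$1-\beta\sim\Big(\frac{21\zeta(3)-14}{\pi^2}+\frac{799}{240}-6\ln2\Big)\gamma\approx0.3095\,\gamma .\tag{9}$$

The deviation from ergodicity is of order $1/\lambda$. Together with the bound on $\limsup\beta_d$, this excludes (3) as a large-$b$ law, whatever the value of $a$ and with no cutoff. The ergodic example of Ref. [1] had $b=16$ and a shell only about three full bandwidths wide, far from the limit (2).

On the localized side, $\gamma\gg1$, the envelope concentrates at $U$, so the centers are scattered according to the semicircle. Near its center an EF decays in amplitude on the length $\frac23b^2(1-U^2)$. Moreover

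$$\frac{\gamma}{\int W^2}\to\frac{1-U^2}{\mathcal P},\qquad \mathcal P=\frac{\int e^{2Y}d\tau}{(\int e^Yd\tau)^2},\qquad Y=\mathcal B(\tau)-\frac{|\tau|}2 .$$

This convergence is dominated. If $R$ is the largest $|\tau|$ with $Y\ge-|\tau|/4$, splitting $\int W$ at $R$ and using the Cauchy–Schwarz inequality bounds the left side by $CR+C/\int_0^1e^{2Y}d\tau$.

To find the law of $\mathcal P$ we use three facts from Ref. [13]. A squared Bessel process of dimension 0 started at 4 has lifetime $T$ with $\mathbb P(T\le t)=e^{-2/t}$. Given $T$, it is a squared Bessel bridge of dimension 4. For the standard such bridge $Q$, $\mathbb E\exp(-\frac12\mu^2\int_0^1Q)=(\mu/\sinh\mu)^2$.

In the clock $\int e^Yd\tau$, the two halves of $4e^Y$ are independent processes of this kind, with lifetimes $T$ and $T'$. A change of variables shows that $s=T'/(T+T')$ is uniform and that, given $s$, $4/(T+T')$ has the law of $s(1-s)\chi_4^2$. The two halves, joined and rescaled, thus form $Q$, and $\mathcal P=\frac14\int_0^1Q$. This agrees with the $\sigma$-model law for an infinite wire [4]. Hence $\mathbb E\,\mathcal P^{-1}=4\int_0^\infty\mu^3\sinh^{-2}\mu\,d\mu=6\zeta(3)$. Since $\mathbb E(1-U^2)=3/4$,

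$$\beta\sim\frac{24\,\zeta(3)}{\pi^2\gamma},\qquad\text{that is,}\qquad\beta\,d^{(e)}\sim\tfrac34\zeta(3)\,b^2 .\tag{10}$$

With $a=\frac34\zeta(3)\approx0.90$ in place of the fitted value, $\beta\sim\lambda$ for small $\lambda$ and $1-\beta\approx0.905/\lambda$ for large $\lambda$.

The GFS are obtained by counting the same pairs $(\alpha,x)$ by columns. On average over the unperturbed states in an energy interval, the weights at position $y$ are distributed as $\xi^2W(y)/L$. Their mean is the semicircle for every $\gamma$. For large $\gamma$, however, nearly all the weight lies on a fraction $O(1/\gamma)$ of the levels. This is the sparsity seen in Ref. [1].

We now prove the Theorem. We reveal the matrix a piece at a time and replace the rest by an absorbing medium. The Green function of this open system turns out to be the conditional mean of the true one, and its entries follow a closed diffusion.

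Fix a bounded energy $E$. Put $y_x=x/L-E/2$ and $m_x=y_x+i\sqrt{1-y_x^2}$, with $m_x=0$ outside the shell. Only sites with $|y_x|\le1-\kappa$ will be revealed, and constants may depend on $\kappa>0$. Near these sites

$$(\epsilon_x-E-(Sm)_x)^{-1}=m_x+O(b^{-1}\log b).$$

Functions on sites are identified with diagonal matrices, $\langle f,g\rangle=\sum f_xg_x$, and subscripts denote restriction to sets of sites. We set $\varepsilon=10^{-3}$, and $\tilde O$ allows powers of $\log b$.

Pathwise estimates below hold outside an event of probability smaller than any power of $1/b$. They come from the Gaussian tail bound for continuous martingales, and so hold simultaneously for polynomially many deterministic sources, test functions and starting points. Outside such an event, $V$ and all its partially revealed versions have bounded norm.

Divide the sites into layers of $\lfloor\theta b\rfloor$ sites, where $\theta$ is a small constant. For an interval $\Lambda$ of layers, an entry is *revealed* if one of its indices lies in $\Lambda$. Let $V^\Lambda$ and $S^\Lambda$ keep only those entries, and define

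$$G^\Lambda=\big[\epsilon-E-i\eta+V^\Lambda-(S-S^\Lambda)m\big]^{-1}.\tag{11}$$

Here $\eta$ is deterministic, with $\eta_0=b^{-10}\le\eta_x\le2b^{-3/2}$, and equals $\eta_0$ unless stated otherwise. Since $\|G^\Lambda\|\le b^{10}$, exceptional events do not affect expectations.

A *sweep* starts from an empty $\Lambda$ and adds one layer $I$ on the right per unit time. During this step the new entries are Brownian motions, with variance rate $\dot S_{xz}=S_{xz}$. We write $S^t$ and $G=G^t$ for the interpolated quantities, $g$ for the diagonal of $G$, and $B$ for the set of sites touched by the new entries. Everything below also holds for sweeps to the left.

For a source $u$ and $\phi=Gu$, the Ward identity is

$$u^*(\mathrm{Im}\,G)u=\sum_x\Gamma_x|\phi_x|^2,\qquad\Gamma=\eta+(S-S^t)\,\mathrm{Im}\,m .\tag{12}$$

Outside $\Lambda\cup I$ the outward half of each row is unrevealed, so $\Gamma\ge c>0$ there, with $c$ independent of $\theta$. The same holds on $I$ during the first half of the step. On any set where $\Gamma\ge c$, (12) gives $\|G\|\le1/c$. For two times in one step,

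$$G^{t'}=G^t-G^{t'}\Delta G^t,\tag{13}$$

with $\Delta$ bounded and supported on $B\times B$. Itô's formula gives

$$dG=-G\,dV\,G+G\mathcal DG\,dt,\qquad\mathcal D=\dot S(g-m)+\dot S\circ(G-g),\tag{14}$$

where the first term of $\mathcal D$ is diagonal and $\circ$ is the entrywise product. We have $\|\dot S\circ X\|\le Cb^{-1}\log b\,\|X_{BB}\|$. Indeed, $\dot S$ is the difference of two restrictions of $S$, and the Fourier transform of $S$ has $L^1$ norm $O(b^{-1}\log b)$.

Let $\#$ denote either complex conjugation or no operation. Put $\varrho^u_x=\phi_x\phi_x^\#$ and $T_{xz}=G_{xz}G_{xz}^\#$. Suppose that $\|\mathcal D\|\le Cb^{-1+\varepsilon}$, that $G_{BB}$ and $(GfG^\#)_{BB}$ are bounded, and that $\phi_B$ and $(Gf\phi^\#)_B$ have norm $O(\mathsf n)$. Then (14) gives

$$d\langle f,\varrho^u\rangle=\langle Tf,\dot S\varrho^u\rangle dt+O(b^{-1+\varepsilon}\mathsf n^2)dt+dM,\qquad d\langle M\rangle\le Cb^{-1}\mathsf n^4dt .\tag{15}$$

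The error consists of the terms with $\mathcal D$ and the exchange term, which involves $\dot S\circ(GfG^\#)$. Similarly, with $T_{xz}=G_{xz}^2$ and Hilbert–Schmidt bounds,

$$d\langle f,g\rangle=\langle Tf,\dot S(g-m)\rangle dt+O(1)dt+dM,\qquad d\langle M\rangle\le C\,dt.\tag{16}$$

**Lemma 1.** *For small $\theta$, throughout a sweep, $\|G_{BB}\|\le C$ and $|\langle1_Q,g-m\rangle|\le b^\varepsilon$ for all intervals $Q\subset B$. In particular $\|\mathcal D\|\le Cb^{-1+\varepsilon}$.*

*Proof.* Stop the sweep when $\|G_{II}\|$ reaches $2/c$ or one of the sums reaches $b^\varepsilon$. Until then the bound on $\mathcal D$ holds, and (12) gives $\|G_{BB}\|\le C$ with $C$ independent of $\theta$.

At the start of a step, $\|G_{II}\|\le1/c$. For a real unit vector $u$ on $I$, the martingale part of $\langle u,Gu\rangle$ has bracket at most $C/b$ during the step. It exceeds $1/(10c)$ with probability at most $e^{-c'b}$, with $c'$ independent of $\theta$. A $\frac14$-net has at most $9^{\theta b}$ points, so for small $\theta$ the first stopping condition is never met.

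Now fix a time $t$ and an integer $\ell$, and put $t_0=\max(\lfloor t\rfloor-\ell,0)$. Let $\Omega$ consist of the sites outside $\Lambda_{t_0}$ within distance $(\ell+4)b$ of the current layer. Call such a site *fresh* if its distance from $\Lambda_{t_0}$ exceeds $b$. Fresh sites are decoupled at time $t_0$. By (12) and repeated use of (13), throughout $[t_0,t]$,

$$\|G_{\Omega\Omega}\|\le C_\ell,\qquad|\phi_\Omega|\le C_\ell|\phi_\Omega(t_0)|.\tag{17}$$

Let $\mu$ be the value of $mm^\#$ at the current layer. For bounded $f$ supported on fresh sites, put $\tilde f=(1-\mu S^s)f$ at time $s$, and $R=T\tilde f-\mu f$. By (15), the drift of $\langle\tilde f,\varrho^u\rangle$ is $\langle R,\dot S\varrho^u\rangle$ up to the stated errors.

For $z\in\Omega$ we have $R_z=\langle\tilde f,\varrho^{e_z}\rangle-\mu f_z$, which is $\tilde O(1/b)$ at time $t_0$. Since $\|\dot S\varrho^{e_z}\|_1\le C_\ell$, Gronwall's inequality gives $\max_{z\in\Omega}|R_z|=\tilde O(b^{-1/2})$. Insert this into (15), with conjugation (so that $\mu=1$), and into (16). For $u$ vanishing on fresh sites we obtain

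$$\langle f,(1-S^t)|\phi|^2\rangle=\tilde O(b^{-1/2})|\phi_\Omega(t_0)|^2,\qquad\langle(1-m^2S^t)f,g-m\rangle=\tilde O(1),\tag{18}$$

where $m^2$ is taken at the current layer.

It remains to invert $1-m^2S^t$. For real $f$,

$$\langle f,(1+S^t)f\rangle=\tfrac12\sum(S-S^t)_{xz}(f_x^2+f_z^2)+\tfrac12\sum S^t_{xz}(f_x+f_z)^2\ge\tfrac12\langle f,(1+S)f\rangle .$$

Since $S\ge-\frac12$, the spectrum of $S^t$ lies in $[-\frac34,1]$. The function $(1-m^2s)^{-1}$ is analytic near this interval, because $|m|=1$ and $|m^2-1|\ge c$. It therefore has a polynomial approximation $\mathsf p$ of degree $p$ with error $Ce^{-cp}$.

Take $f=(1+m^2S^t\mathsf p(S^t))1_Q$. Then $(1-m^2S^t)f=1_Q+e$, where $e$ is $S^t$ applied to a vector of norm at most $Ce^{-cp}\sqrt b$. Hence $\|e\|_\infty\le Ce^{-cp}$. Both $f$ and $e$ are supported within $(p+2)b$ of $Q$, and thus on fresh sites if $\ell=\lceil(p+5)/\theta\rceil$. A fine grid of times $t$ suffices for these test functions.

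By (16) and (17), the sum of $\mathrm{Im}\,g_x$ over this neighborhood of $Q$ is at most $Cpb$. By (12) and (13), the sum of $|G_{xz}|^2$ over $x$ in the neighborhood and $z\in B$ is then also at most $Cpb$, with $C$ independent of $\ell$. Using (16) once more gives

$$|\langle e,g-m\rangle|\le Cp\ell e^{-cp}b^\varepsilon+\tilde O(1).$$

For large fixed $p$, this and (18) give $|\langle1_Q,g-m\rangle|\le b^\varepsilon/2$. Sites that join $B$ between steps add only $\tilde O(1)$. The second stopping condition is therefore never met either. ∎

After a bounded number of steps, $B$ lies entirely on the right of $\Lambda$, and we assume this from now on. Let $u$ vanish to the right of $B$. The sum (12) splits into the flux into the right medium and the remaining loss:

$$J(u)=\sum_{x\in B}(\Gamma_x-\eta_x)|\phi_x|^2,\qquad\mathcal A(u)=\sum_x\Gamma^0_x|\phi_x|^2 .$$

The function $\Gamma^0$ consists of $\eta$ and the absorber on the left, and is constant in time. From here on $\varrho^u=|\phi|^2$.

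**Lemma 2.** *During a step, $J(u)$ and $|\phi_B|^2$ stay within constant factors of the initial value of $J(u)$. For real $u$,*

$$d\log J(u)=-\mathsf l(u)dt+O(b^{-1+\varepsilon})dt+dM,\qquad\mathsf l(u)=\sum_z\Gamma^0_z\frac{\langle\varrho^{e_z},\dot S\varrho^u\rangle}{J(u)}\ge0,\tag{19}$$

*with $d\langle M\rangle\le Cb^{-1}dt$.*

*Proof.* The claim for $|\phi_B|^2$ follows from (13), used in both directions. The claim for $J$ is then clear, except for the lower bound in the second half of the step.

For that bound, apply (15) with $f=1_{B\setminus I}$. Keeping only the diagonal of $T$, Lemma 1 shows that the main drift is at least $c|\phi_I|^2$. Up to $o(J)$, the quantity $|\phi_{B\setminus I}|^2$ therefore dominates both its earlier values and $c\int|\phi_I|^2dt$. So it dominates $c'\int|\phi_B|^2dt$, which gives the lower bound.

For (19), apply (15) with $f=\Gamma^0$. Its hypotheses hold with $\mathsf n^2=J$, because $G\Gamma^0\bar G\le\mathrm{Im}\,G$ and $G\Gamma^0\bar\phi=(\mathrm{Im}\,G)u-G(\Gamma-\Gamma^0)\bar\phi$. Subtract the result from the equation for $\mathrm{Im}\langle u,Gu\rangle$ given by (14). ∎

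Take finitely many sites $x_i$, write $G_{ij}=G_{x_ix_j}$, and put $\mathsf a=1+\sum_i\mathrm{Im}\,G_{ii}$ at a starting time. Over $n\le b^{49/50}$ further steps, (19) shows that no flux grows by more than a factor $1+o(1)$. By (14),

$$\text{the }G_{ij}\text{ change by at most }\tilde O\big(\sqrt{n/b}\,\big)\,\mathsf a .\tag{20}$$

Next we determine the intensity near the moving boundary. Measure distances in units of $b$ from the left end of $I$, and let $r\in[0,1]$ be the elapsed fraction of the step. The limit of $S$ is the kernel $s=\frac121_{|x-z|\le1}$. The limit $s_r$ of $S^t$ is $s$ multiplied by $1$, $r$ or $0$, according as $\min(x,z)$ is negative, in $[0,\theta)$, or larger. Put $\dot s=s_1-s_0$, and call a source *old* if it vanishes to the right of $\Lambda_{t_0}$.

**Lemma 3.** *There are bounded functions $h_r\ge0$ on $[0,1+\theta]$ with $\langle h_r,\dot sh_r\rangle\ge c$ and $\int_0^1\langle h_r,\dot sh_r\rangle dr=6\theta$, and with the following property. For each $\varepsilon'>0$ there is an $\ell$ such that, after $C_\ell$ steps, for old $u$ and intervals $Q\subset B$,*

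$$\Big|\frac{\mathrm{Im}\,m}{J(u)}\sum_{x\in Q}\varrho^u_x-\int_Qh_r\Big|\le\varepsilon'.\tag{21}$$

*Proof.* By (17) and Lemma 2, the measures $\varrho^u\,\mathrm{Im}\,m/J(u)$ have mass at most $C_\ell$ on $\Omega$. By (18), each weak limit as $b\to\infty$ has a bounded density $h\ge0$ that solves $h=s_rh$ on $(-\ell\theta+2,\infty)$. Its flux $\mathsf j=\int(1-s_r1)h$ equals one.

Test the equation against $(x+n)_+$, with $n\ge0$. With $q(x)=\frac14(1-|x|)_+^2$, whose integral is $\frac16$, this gives

$$\int q(x+n)h(x)\,dx=\mathsf j\,(n+n'),\qquad0\le n'\le3.\tag{22}$$

Iterating $h=s_rh$ a few times turns this into $h(x)\asymp\mathsf j(1+|x|)$ for $x\le\theta$, away from the left end of the domain. The values for $x>\theta$ are positive linear combinations of these.

Any two nonnegative solutions with unit flux thus satisfy $h\ge h'/C$ on a domain shortened by a constant. Apply the same fact to $h-h'/C$, and repeat. After $i$ rounds, $h\ge(1-(1-1/C)^i)h'$. So, as the domain grows, all such solutions converge to one function $h_r$, uniformly in $r$. This proves (21) and the lower bound.

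To compute the integral, fix $f=6q$ in space and let the boundary recede from it. Let $\mathcal U_t=(1-s_t)^{-1}f$ be the Green potential of the random walk that is killed when it takes an unrevealed step. By recurrence it has unit flux, so near the boundary it converges to $h_r$. The test function used for (22) gives $\langle f,\mathcal U_t\rangle=6\theta t+O(1)$. The derivative of the left side is $\langle\mathcal U_t,\dot s\,\mathcal U_t\rangle$, whose average over a step must therefore tend to $6\theta$. ∎

**Lemma 4.** *If $\eta\ge b^{-3/2}$ on the next $b^{4/5}$ layers, sweeping through them multiplies the flux of a real source in $\Lambda$ by at most $\exp(-cb^{1/20})$.*

*Proof.* Put $\mathcal L=b^{-1}\sum_z\Gamma^0_z|(Ge_z)_B|^2$. Lemma 2 gives $\mathsf l(u)\le C\mathcal L$ for all $u$. For old $u$, Lemma 3 gives $\mathsf l(u)\ge c\mathcal L-Cb^{-3/2}$, the last term accounting for the sites $z$ that are not old.

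Consider a stage of $2b^{3/4}$ steps, and suppose that $\int\mathcal L\,dt\le1$ over it. By (19), each of the at least $cb^{7/4}$ sites that join $B$ in the first half keeps a flux of at least $c$. Then $\mathcal L\ge cb^{-3/4}$ during the second half. In either case $\int\mathcal L\,dt\ge c$. By (19), every stage lowers $\log J(u)$ by a constant. ∎

We can now compare the open system with the true Green function $\mathcal G=(H-E-i\eta_0)^{-1}$, without analyzing the turning points. Let $\mathbb E_\Lambda$ denote expectation given the revealed entries.

**Lemma 5.** *If $\Lambda$ contains the $x_i$ and at least $\log b$ layers, then*

$$\mathbb E_\Lambda(\mathcal G-G^\Lambda)_{ij}=O(b^{-1/12}\mathsf a),\qquad\mathbb E_\Lambda\big[(\mathcal G-G^\Lambda)_{ij}(\mathcal G-G^\Lambda)_{i'j'}\big]=O(b^{-1/6}\mathsf a^2).\tag{23}$$

*Proof.* Let $Z$ consist of the $b^{4/5}$ layers on each side of $\Lambda$, and let $\zeta$ be the average of $V_{xx}$ over $Z$. It is a Gaussian of standard deviation $\sigma\asymp b^{-7/5}$, independent of $H-\zeta1_Z$. (The Gaussian trace is used in a related way in Ref. [7].)

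The function $\mathcal G$ is bounded and analytic for $\mathrm{Im}\,\zeta\le0$. Shift the contour of $\zeta$ by $-ib^{-3/2}$. This replaces $\mathcal G$ by the resolvent $\mathcal G'$ with extra absorption $b^{-3/2}$ on $Z$. It also inserts a weight of modulus $\exp(b^{-3}/2\sigma^2)\le2$. It therefore suffices to show that $|(\mathcal G'-G^\Lambda)_{ij}|\le b^{-1/12}\mathsf a$.

Adding the absorption changes $G^\Lambda_{ij}$ by $O(b^{-3/2}\mathsf a)$, by (12) and the resolvent identity. Sweeping through the two parts of $Z$ changes it by $\tilde O(b^{-1/10})\mathsf a$, by (20).

The final matrix does not depend on the order of the two sweeps. Lemma 4, applied to whichever sweep is done last, shows that $G^{\Lambda\cup Z}e_{x_j}$ is exponentially small outside $\Lambda\cup Z$ on both sides. Restoring the rest of $H$ is a bounded perturbation supported there. Since $\|\mathcal G'\|\le b^{10}$, its effect is negligible. ∎

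We turn to the diffusion. Let $y_{x_i}\to y_i$, with $-1<y_1<\dots<y_k<y_*<1$, and let $A=(\mathrm{Im}\,G_{ij})$. Group the layers into blocks of $b^{49/50}$. Adding a block increases $\tau$ by $\Delta\tau\asymp b^{-1/50}$, and it changes $G$ by some $X$ with $X_{ij}=\tilde O(b^{-1/100})\mathsf a$.

Apply (23) before and after the block, and use the tower property. For sites in $\Lambda$,

$$\mathbb E_\Lambda X_{ij}=o(\Delta\tau)\mathsf a,\qquad\mathbb E_\Lambda X_{ij}X_{i'j'}=o(\Delta\tau)\mathsf a^2.\tag{24}$$

For the Hermitian covariance, the drift in (14) is negligible by Lemma 1. With $\varrho^{ij}=(Ge_{x_i})\overline{(Ge_{x_j})}$, the bracket of the martingale has rate

$$\langle\varrho^{ii'},\dot S\varrho^{jj'}\rangle+\langle\varrho^{ij'},\dot S\varrho^{ji'}\rangle .$$

The correction from the diagonal of $V$ is $o(\mathsf a^2/b)$, by (21) for single sites. Polarizing (21), and writing $J_{ij}$ for the polarized flux, we obtain

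$$\mathbb E_\Lambda X_{ij}\bar X_{i'j'}=\mathbb E_\Lambda\int(J_{ii'}J_{jj'}+J_{ij'}J_{ji'})\,d\hat\tau+o(\Delta\tau)\mathsf a^2 .\tag{25}$$

Here $d\hat\tau=b^{-1}(\mathrm{Im}\,m)^{-2}\langle h_r,\dot sh_r\rangle dt$. By Lemma 3, this clock advances asymptotically by $6/[b^2(1-y^2)]$ per site. It is therefore the time $\tau$ of (4).

By (19) and (20), throughout the block $J_{ii}\ge(1-o(1))J_{ii}^{\rm end}$ and

$$|J_{ij}-A_{ij}|\le\sum_l\mathcal A^{\rm end}(e_{x_l})+o(\mathsf a).$$

A site not yet reached is decoupled. By (20), it enters $\Lambda$ with $G_{jj}=m_{x_j}+o(\mathsf a)$ and off-diagonal entries $o(\mathsf a)$. Equations (24) and (25), with $J_{ii}\le\mathrm{Im}\,G_{ii}$, now give $\mathbb E|G_{ij}|^2\le C$ up to $y_*$. The constant does not depend on $\kappa$ or on the left end of $\Lambda$.

We must still show that the loss $\mathcal A$ is negligible. The same argument bounds $\mathbb E|G_{zx_j}|^2$ by a $\kappa$-dependent constant for every $z\in\Lambda$, with (17) covering the first few layers. The part of $\mathcal A$ due to $\eta_0$ thus has mean $O(\eta_0L)$.

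For the flux $J^{\rm left}$ into the left medium, fix the right end and sweep to the left. By (24) and (25), each block increases $\mathbb E|G_{jj}|^2$ by at least $2\Delta\tau\,\mathbb E(J^{\rm left}_{jj})^2-o(\Delta\tau)$. The total increase is bounded independently of $\kappa$, whereas the available $\tau$-length diverges as $\kappa\to0$. Sum over $j$ and over the right ends, with weights $\Delta\tau$. There is then a deterministic left end for which this weighted sum of $\mathbb E(J^{\rm left}_{jj})^2$ is arbitrarily small. We choose it, letting $\kappa\to0$ slowly with $b$.

We may now replace $J$ by $A$ in (25). The increments are small and their conditional variances are $O(\mathsf a^2\Delta\tau)$, so the processes $A$ are tight. In every limit, site $j$ enters at $\tau_j=\tau(y_j)$ with $A_{jj}=\nu_j=\sqrt{1-y_j^2}$ and zero off-diagonal entries. Between these times $A$ is a continuous martingale with

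$$d\langle A_{ij},A_{i'j'}\rangle=\tfrac12(A_{ii'}A_{jj'}+A_{ij'}A_{ji'})\,d\tau .\tag{26}$$

Two consequences follow. First, for real $p$, the scalar $\langle p,Ap\rangle$ is a geometric Brownian motion with jumps $p_j^2\nu_j$. At $\tau_*=\tau(y_*)$ it has the law of $\sum_jp_j^2\nu_je^{\mathcal Z(\tau_*)-\mathcal Z(\tau_j)}$, where $\mathcal Z(\tau)=\mathcal B(\tau)-\tau/2$. Comparing characteristic functions, a Gaussian vector with the random covariance $A$ has the law of

$$\Big(\xi_j\sqrt{\nu_j}\,e^{[\mathcal Z(\tau_*)-\mathcal Z(\tau_j)]/2}\Big)_{j\le k},\tag{27}$$

with independent standard Gaussians $\xi_j$.

Second, by (26), a principal $2\times2$ minor $D$ of $A$ has drift $-\frac12D\,d\tau$ and bracket $2D^2d\tau$. Thus $\mathbb E\sqrt D\le Ce^{-\tau_*/2}$, and $A$ becomes a matrix of rank one as $y_*\to1$.

Let $F$ on $\mathbb R^k$ be even, homogeneous of degree two, and Lipschitz on the unit sphere. Suppose a measure has second-moment matrix $A$, with top eigenvalue $a_1$ and unit eigenvector $\mathsf v$. By the Cauchy–Schwarz inequality, its integral of $F$ differs from $a_1F(\mathsf v)$ by at most

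$$C\sqrt{\mathrm{tr}A\,(\mathrm{tr}A-a_1)}\le C'\sum\sqrt D .$$

We apply this to two measures. One is the Gaussian with covariance $A$. The other is the conditional mean of the point masses at $(\psi_\alpha(x_j))_j$, with weights $\pi\delta_0(E-E_\alpha)$, where $\delta_0$ is the normalized Lorentzian of width $\eta_0$. By (23), the second-moment matrix of this measure is $A+o(\mathsf a)$.

Let $b\to\infty$, using $\mathbb E\,\mathsf a^2\le C$, and then $y_*\to1$. In (27), homogeneity lets us pull out the factor $e^{\mathcal Z(\tau_*)-\mathcal Z(\tau(u))}$, which reverses the drift beyond $\tau(u)$. We obtain, for any $u$,

$$\mathbb E\sum_\alpha\delta_0(E-E_\alpha)\,F\big((\psi_\alpha(x_j))_j\big)\longrightarrow\frac12\,\mathbb E\,F\Big(\big(\xi_j\sqrt{w(y_j)e^{Y_u(y_j)}}\,\big)_j\Big).\tag{28}$$

This holds along any convergent sequence of energies and distinct positions. It extends by approximation to continuous $F$.

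It remains to pass from these ratios of components to the whole normalized EF. Let $\mathsf P_b$ be the mean measure that gives the pair $(E,\psi_\alpha)$ the weight $\delta_0(E-E_\alpha)\,dE/(\rho|\mathcal I|)$, for $E\in\mathcal I$.

Each site has total spectral weight one. By (28) with $k=1$, all but $O(\kappa^{3/2})+o(1)$ of this weight lies at energies with $|y_x|\le1-\kappa$. A site with $|x|>KL$, for large $K$, gives $\mathcal I$ a mean weight of at most $CL^2/x^2+O(\eta_0)$, because $\mathbb E|(H-\epsilon_x)e_x|^2\le1$. Hence the total mass of $\mathsf P_b$ tends to one, and the mean weight of $\psi$ near or beyond the shell edges is arbitrarily small. Applying the same count to short intervals shows that the Lorentzian smoothing does not affect (6).

The intensities $\omega=L\psi(x)^2$ are uniformly integrable. To see this, let $\omega'$ be the intensity at an independent random site with $|y|\le\frac12$. If $\omega>K$, then either $\omega'<\varepsilon'\omega$ or $\omega'\ge\varepsilon'K$. By (28), the first event has small $\omega$-weighted probability when $\varepsilon'$ is small. By normalization, the second has conditional probability $O(1/\varepsilon'K)$.

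Every subsequential limit $\pi'$ of $\pi_\alpha$ therefore satisfies $\int\omega\,d\pi'=1$ almost surely. Sample $k$ independent points $(y_j,\omega_j)$ from $\pi'/2$. Integrating (28) over energies and sites, and using (7), shows that $\pi'$ and $\pi$ give the same mean to every continuous function of the sample that is homogeneous of degree one in the $\omega_j$. Take the function

$$\bar\omega\;\Xi\Big(\frac2k\sum_j\delta_{(y_j,\,\omega_j/\bar\omega)}\Big),\qquad\bar\omega=\frac2k\sum_j\omega_j ,$$

and let $k\to\infty$. The law of large numbers gives $\mathbb E\,\Xi(\pi')=\mathbb E\,\Xi(\pi)$. This proves the Theorem. ∎

In conclusion, the ergodic and localized EFs of the WBRM model are the two ends of the explicit family (5). It accounts for the semicircle average, the scattered centers and the sparse GFS found in Ref. [1], and it replaces the empirical scaling law by (8)–(10). The results concern Gaussian entries and $b\to\infty$ at fixed $\lambda$, with the limits of small and large $\lambda$ taken afterwards. Formula (8) is proved with a cutoff on exceptionally large components; without the cutoff it is proved as an upper bound, which is enough to rule out an exponential approach to ergodicity.

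---

[1] G. Casati, B. V. Chirikov, I. Guarneri and F. M. Izrailev, Phys. Lett. A **223**, 430 (1996); cond-mat/9607018.

[2] E. P. Wigner, Ann. Math. **62**, 548 (1955); **65**, 203 (1957).

[3] G. Casati, B. V. Chirikov, I. Guarneri and F. M. Izrailev, Phys. Rev. E **48**, R1613 (1993). The parameter $\lambda$ goes back to M. Feingold, D. M. Leitner and M. Wilkinson, Phys. Rev. Lett. **66**, 986 (1991).

[4] Y. V. Fyodorov and A. D. Mirlin, Phys. Rev. Lett. **67**, 2405 (1991); **69**, 1093 (1992); **71**, 412 (1993).

[5] H.-T. Yau and J. Yin, arXiv:2501.01718; L. Erdős and V. Riabov, arXiv:2506.06441.

[6] R. Drogin, arXiv:2508.05802.

[7] J. Fan and G. Zou, arXiv:2609.23389.

[8] P. Ghosal and G. Remy, arXiv:2611.15085.

[9] Y. Han, arXiv:2612.04018.

[10] B. Rifkind and B. Virág, arXiv:1605.00118; F. Nakano, arXiv:2203.03125. For the related diffusion limit of single-channel transfer matrices, see E. Kritchevski, B. Valkó and B. Virág, Commun. Math. Phys. **314**, 775 (2012).

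[11] O. N. Dorokhov, JETP Lett. **36**, 318 (1982); P. A. Mello, P. Pereyra and N. Kumar, Ann. Phys. (N.Y.) **181**, 290 (1988).

[12] P. von Soosten and S. Warzel, Electron. Commun. Probab. **24**, no. 75 (2019).

[13] J. Pitman and M. Yor, Z. Wahrsch. Verw. Gebiete **59**, 425 (1982).
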